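\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\titleformat{\section}{\Large}{\thesection}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cMb}{\overline{\mathcal M}}
\newcommand{\Mb}{\overline M}
\newcommand{\sR}{\mathsf R}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\newcommand{\Aut}{\operatorname{Aut}}
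\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\va}[1]{\lvert #1\rvert}

\begin{document}
\title{\Large\textbf{On the topology of real moduli spaces\\ of curves and abelian varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{We show that in large genus the moduli spaces of real curves and of real abelian varieties have far less mod $2$ cohomology than their complex counterparts. It follows that the Smith--Thom inequality conjectured by Ambrosi and de Gaay Fortman holds for all but finitely many of the stacks $\cM_{g,n}$, $\cMb_g$ and $\cA_g$. We also prove that, for large $g$, none of the coarse spaces $M_{g,n}$, $\Mb_{g,n}$ and $A_g$ is a maximal real variety.}
\end{abstract}

\section{Introduction}

The moduli spaces of real curves and of real principally polarized abelian varieties were constructed in \cite{GH81,SS89}, and their connected components are classically known. This paper is about the size of their cohomology. Our motivation is the work of Ambrosi and de Gaay Fortman \cite{AdGFa,AdGFb}, who proposed a Smith--Thom inequality designed for such spaces.

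\subsection{Smith--Thom inequality for varieties and for stacks.}
Write $h^*(Y)=\dim \mathrm H^*(Y,\ZZ/2)$. Every real variety $X$ satisfies
\begin{equation}\label{eq:ST}
h^*(X(\RR))\le h^*(X(\CC)),
\end{equation}
and $X$ is called \emph{maximal} if equality holds. Many moduli spaces are maximal. Examples are $\Mb_{0,n}$ \cite{EHKR,KR26}, moduli spaces of bundles of coprime rank and degree on a maximal curve \cite{BS22}, and various moduli spaces of sheaves \cite{Fu}.

When the objects to be classified have automorphisms, their real isomorphism classes do not form the real locus of the coarse space $M$. They form the space $\va{\cX(\RR)}$ attached to the moduli stack $\cX$ in \cite{dGF}. Its cohomology can be larger than that of $M(\CC)$, as happens for elliptic curves. This led to the following statement, in which $M$ is replaced by the inertia stack $\cI_\cX$.

\begin{conjecture}[{\cite[Conjecture 1.1]{AdGFb}}]\label{conj}
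Every separated Deligne--Mumford stack $\cX$ of finite type over $\RR$ satisfies $h^*(\va{\cX(\RR)})\le h^*(\va{\cI_\cX(\CC)})$.
\end{conjecture}

The cases established in \cite{AdGFa,AdGFb} include classifying stacks, symmetric squares, many stacky curves and gerbes, and proper stacks with finitely many stacky points. They do not include $\cM_g$ or $\cA_g$ for any $g\ge2$.

\subsection{Smith--Thom for the classical moduli spaces.}
Let $M_{g,n}$, $\Mb_{g,n}$ and $A_g$ be the coarse spaces of the real stacks $\cM_{g,n}$, $\cMb_{g,n}$ and $\cA_g$. We always assume $2g-2+n>0$. In large genus we treat both the conjecture and the question of maximality.

\begin{theorem}\label{thm:ST}
There is an integer $g_0$ such that Conjecture \ref{conj} holds for
\begin{enumerate}
\item $\cM_{g,n}$, if $n\ge1$ or $g\ge g_0$;
\item $\cMb_{g,n}$, if $g\ge g_0$ and $n\le g/2$;
\item $\cA_g$, if $g\ge g_0$.
\end{enumerate}
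In each of these cases, the inequality is strict when $g\ge g_0$.
\end{theorem}

\begin{theorem}\label{thm:max}
There is an integer $g_0$ such that the following holds for $g\ge g_0$.
\begin{enumerate}
\item For every $n\ge0$, neither $M_{g,n}$ nor $\Mb_{g,n}$ is maximal.
\item Neither $A_g$ nor any normal compactification of $A_g$ over $\RR$ is maximal.
\end{enumerate}
\end{theorem}

We have not computed $g_0$, and the remaining small genera are left open. We make no claim about Conjecture \ref{conj} for arbitrary stacks.

\subsection{Topology of real moduli spaces of curves.}
For curves, the main input is the following estimate.

\begin{theorem}\label{thm:curves}
There is a constant $c$ such that, for all $g\ge2$ and $n\ge0$:
\begin{enumerate}
\item $h^*(\va{\cM_{g,n}(\RR)})$ and $h^*(M_{g,n}(\RR))$ are at most $c^g(g+n)!$;
\item $h^*(\va{\cMb_{g,n}(\RR)})$ and $h^*(\Mb_{g,n}(\RR))$ are at most $c^{g+n}g!\,n!$;
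\item $h^*(\va{\cM_g(\RR)})\ge c^{-g}g!$.
\end{enumerate}
In particular, $\log h^*(\va{\cM_g(\RR)})=g\log g+O(g)$.
\end{theorem}

By Harer and Zagier \cite{HZ}, $\log h^*(M_g(\CC))\ge 2g\log g-O(g)$. So the real moduli space has, up to exponential factors, at most the square root of the cohomology of the complex one. The same order of growth appears in the orbifold Euler characteristics of real moduli spaces computed by Goulden, Harer and Jackson \cite{GHJ}, but these give no upper bound for Betti numbers. We obtain one by counting ribbon graphs with a mirror symmetry. A smooth curve without marked points carries no canonical ribbon graph, and we deal with this by letting a probability measure vary on the curve.

\subsection{Topology of real moduli spaces of abelian varieties.}

\begin{theorem}\label{thm:abelian}
There is a constant $c$ such that $h^*(\va{\cA_g(\RR)})\le c^{g^2}g^{3g^2/4}$ for all $g\ge1$.
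\end{theorem}

We shall see that $h^*(A_g(\CC))\ge c^{-g^2}g^{g^2}$. What matters is therefore that the exponent $3/4$ is less than $1$; we do not claim that it is optimal. The components of $\va{\cA_g(\RR)}$ are arithmetic quotients of the cone of positive quadratic forms, so it is natural to use Voronoi's decomposition by perfect forms. However, van Woerden's bound for the number of perfect forms is $g^{(5/2+o(1))g^2}$ \cite{vW}, which is too weak for our purpose (see \cite{Mos} for a lower bound). We replace Voronoi's decomposition by a \emph{random} simplicial one, invariant under a congruence subgroup, whose expected number of cells can be bounded directly.

\subsection{Organization of the paper.}
Section \ref{sec:prelim} collects the Smith theory that we need. The upper bounds of Theorem \ref{thm:curves} are proved in Section \ref{sec:curves}. In Section \ref{sec:STcurves} we compare them with the complex side and finish the proofs for curves. Section \ref{sec:abelian} contains the proof of Theorem \ref{thm:abelian}, and Section \ref{sec:STabelian} those of the remaining statements on $\cA_g$.

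\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions.}
We put $G=\operatorname{Gal}(\CC/\RR)$. The letter $c$ stands for an absolute constant, which may change from one occurrence to the next. Spaces are locally compact, Hausdorff and second countable. Cohomology is sheaf cohomology, with coefficients in $\ZZ/2$ unless others are indicated. We write $h^i$ and $h^i_c$ for the dimensions of $\mathrm H^i$ and $\mathrm H^i_c$. The number $h^i_c$ is subadditive for finite filtrations by closed subsets.

The Euler characteristic of a space is $\ct$. The orbifold Euler characteristic $\chi$ is the integral of $1/\#\Aut$ against the compactly supported Euler characteristic. For a separated Deligne--Mumford stack $\cX$ of finite type with coarse space $M$, the class equation gives
\begin{equation}\label{eq:inertia}
\ct(M(\CC))=\chi(\cI_\cX(\CC)).
\end{equation}
Since $M(\CC)$ is open and closed in $\va{\cI_\cX(\CC)}$, we also have
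\begin{equation}\label{eq:lower}
h^*(\va{\cI_\cX(\CC)})\ge h^*(M(\CC))\ge\dim\mathrm H^*(M(\CC),\QQ)\ge\va{\ct(M(\CC))}.
\end{equation}

\subsection{Smith theory.}
Let $\iota$ be an involution of a finite-dimensional space $Y$. The Smith--Floyd inequalities \cite[II.19]{Bre} state that
\begin{equation}\label{eq:floyd}
h^i(Y/\iota,Y^\iota)+\sum_{j\ge i}h^j(Y^\iota)\le\sum_{j\ge i}h^j(Y),
\end{equation}
and likewise with compact supports. Recall also that a real variety $X$ is maximal if and only if $\mathrm H^*_G(X(\CC))\to\mathrm H^*(X(\CC))$ is onto (see \cite[Section 2]{KR26}). Hence a retract of a maximal variety is maximal, and $G$ acts trivially on the cohomology of a maximal variety.

\begin{lemma}\label{lem:quotient}
Let a finite group $A$, with Sylow $2$-subgroups of order $2^k$, act on a space $Y$ of dimension at most $d$. Then $h^*(Y/A)\le\binom{d+k}{k}h^*(Y)$, and likewise for $h^*_c$.
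\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup. By the transfer, the cohomology of $Y/A$ injects into that of $Y/P$. By \eqref{eq:floyd}, $h^i(Y/\iota)\le\sum_{j\ge i}h^j(Y)$ for an involution. Applying this $k$ times along a composition series of $P$ gives $h^*(Y/P)\le\sum_j\binom{j+k}{k}h^j(Y)$.
\end{proof}

\subsection{Real loci of orbispaces.}
An \emph{orbispace} is a topological groupoid which is locally the quotient of a space by a finite group. For an orbispace $\mathscr Y$ with an involution, let $\va{\mathscr Y^G}$ be the fixed locus defined in \cite{AdGFa}. It equals $\va{\cX(\RR)}$ when $\mathscr Y=\cX(\CC)$. Suppose that $\mathscr Y=[Y/A]$, and that the involution comes from an action on $Y$ of a group $\tilde A$ containing $A$ with index two. Then
\begin{equation}\label{eq:twists}
\va{\mathscr Y^G}=\coprod_\tau Y^\tau/Z_A(\tau),
\end{equation}
where $\tau$ runs over the conjugacy classes of involutions in $\tilde A\setminus A$, and $Z_A(\tau)$ is the centralizer; compare \cite[Theorem 1.2]{AdGFb}.

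To treat the two kinds of real locus together, we set
\[
\sR(\mathscr Y)=\va{\mathscr Y^G}\sqcup\va{\mathscr Y}^G,\qquad\text{so that}\qquad \sR(\cX):=\sR(\cX(\CC))=\va{\cX(\RR)}\sqcup M(\RR).
\]
This space maps to $\va{\mathscr Y}$, and its formation commutes with restriction to $G$-stable locally closed subsets.

\begin{lemma}\label{lem:local}
With $Y,A,\tilde A$ as above and $d,k$ as in Lemma \ref{lem:quotient},
\[
h^*_c(\sR([Y/A]))\le2^{k+1}\tbinom{d+k}{k}h^*_c(Y).
\]
\end{lemma}

\begin{proof}
Each class $\tau$ meets a fixed Sylow $2$-subgroup of $\tilde A$, so there are at most $2^k$ of them. Apply \eqref{eq:floyd} and Lemma \ref{lem:quotient} to each $Y^\tau/Z_A(\tau)$ and to $(Y/A)^G$.
\end{proof}

\section{Topology of real moduli spaces of curves}\label{sec:curves}

This section proves items 1 and 2 of Theorem \ref{thm:curves}. We write $s=2g-2+n$.

\subsection{Cells.}\label{sec:cells}
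A \emph{ribbon graph} is a connected graph with all valences at least three, cellularly embedded in a closed oriented surface. Its \emph{symmetries} are its automorphisms, which may preserve or reverse the orientation. For $m\ge1$, Strebel's theorem \cite{Str,Loo} identifies $\cM_{q,m}(\CC)\times\RR_{>0}^m$ with the orbispace of metric ribbon graphs of genus $q$ with $m$ numbered faces. The second factor records the perimeters of the faces. The identification is compatible with renumbering, and turns complex conjugation into reversal of orientation.

A \emph{diagram} $R$ of type $(g,n)$ consists of a stable graph $\Gamma$ of genus $g$ with $n$ legs and, for each vertex $v$ of genus $q_v$, a ribbon graph $R_v$ of genus $q_v$ whose faces are indexed by the half-edges and legs at $v$. In total, the $R_v$ have at most $3s$ edges and at most $3s$ faces. A \emph{symmetry} of $R$ is an automorphism which fixes the legs, and either preserves all orientations or reverses all of them. Let $\tilde A_R$ be the group of symmetries, and $A_R$ the orientation-preserving subgroup.

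The metrics on $R$ for which all perimeters equal $1$ form a relatively open convex polytope $\Delta_R$, possibly empty. The \emph{cells} $[\Delta_R/A_R]$ partition $\cMb_{g,n}(\CC)$ if $n\ge1$, and its boundary if $n=0$. Ordering them by the number of nodes and then by the number of edges gives a filtration by closed subsets. A cell contributes to $\sR(\cMb_{g,n})$ only if $\tilde A_R\ne A_R$.

\subsection{Counting symmetric diagrams.}
All objects are counted up to isomorphism. The first lemma is standard.

\begin{lemma}\label{lem:maps}
There are at most $c^E\gamma!$ cellular graphs with at most $E\ge1$ edges on closed connected surfaces of Euler characteristic $2-\gamma$.
\end{lemma}

\begin{proof}
Choose a spanning tree, and a spanning tree of the dual graph that does not cross it. Exactly $\gamma$ edges are left over. The first tree, with all half-edges that leave it, is a plane tree. There are at most $c^E$ choices for it, including the choice of the $2\gamma$ halves of the leftover edges. These halves can be joined by twisted or untwisted bands in at most $4^\gamma\gamma!$ ways. The complement of the resulting graph is a disc, in which the other edges are disjoint chords with given end points. This leaves at most $c^E$ choices.
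\end{proof}

\begin{lemma}\label{lem:covers}
Let $H$ be a group of order $z$. There are at most $z^8c^{E+q}\lfloor2q/z\rfloor!$ ribbon graphs of genus $q$ with a faithful action of $H$ by symmetries that has at most $E$ orbits of edges.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the surface, with its barycentric subdivision, whose vertices are coloured by dimension. The group $H$ permutes the triangles freely. So $\Sigma/H$ is a compact surface glued from at most $4E$ triangles. Say it has $b$ boundary circles and Euler characteristic $2-\gamma-b$, and that $r$ of its vertices are cone points or corners. The Riemann--Hurwitz formula gives
\[
\gamma+b+r/4\le2+2q/z.
\]
Cap the boundary by discs and apply Lemma \ref{lem:maps}. We find at most $c^{E+q}\lfloor2q/z\rfloor!$ possibilities for the coloured triangulation with its $r$ special vertices.

Removing these vertices leaves an orbifold with mirror boundary, whose fundamental group is generated by $\gamma+2b+r\le8+8q/z$ elements. The graph and the action are determined by a homomorphism from this group to $H$ and an orientation. As $z^{8q/z}\le2^{8q}$, the lemma follows.
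\end{proof}

Call a symmetry of a diagram \emph{moving} if it does not restrict to the identity on any $R_v$. Every orientation-reversing symmetry is moving.

\begin{proposition}\label{prop:count}
For any $g,n\ge0$, there are at most $c^sg!\,n!$ pairs $(R,\phi)$ with $R$ a diagram of type $(g,n)$ and $\phi$ a moving symmetry.
\end{proposition}

\begin{proof}
Consider a $\phi$-orbit of $\ell$ ribbon graphs $R_v$, with $E$ edges in total. It is determined by $\ell$, one $R_v$, and the symmetry $\phi^\ell$ of $R_v$. The order $z$ of this symmetry satisfies $z\le4E$ and $\ell z\ge2$, so $2q_v/z\le\ell q_v$. By Lemma \ref{lem:covers}, there are at most $c^Eq!$ orbits with $E$ edges and total genus $q$. Fix a representative of each, with an ordering of its $\phi$-orbits of faces. Summing over compositions of the total number of edges and of the total genus, we get at most $c^sg'!$ ordered lists of orbits with $\sum_vq_v=g'$.

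It remains to specify the edges and legs of $\Gamma$. Each orbit of faces is a leg, or is matched with itself, or is matched with another orbit. The last kind gives the edges of a connected graph, homotopy equivalent to $\Gamma/\langle\phi\rangle$. Its first Betti number $\beta$ is at most $b_1(\Gamma)=g-g'$. Choose a rooted spanning tree of this graph, and list the vertices in depth-first order. The tree is then determined by declaring which orbits of faces lead to a parent and which to a child. So there are at most $c^s$ choices for the tree, the legs and the self-matched orbits, and $n!$ numberings of the legs.

The other $2\beta$ orbits can be paired in at most $2^\beta\beta!$ ways. Two paired orbits of length $b$ can be matched equivariantly in $b\le2^b$ ways, which gives another factor $c^s$. We conclude by $g'!\,\beta!\le g!$.
\end{proof}

\subsection{Smooth curves without marked points.}

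\begin{proposition}\label{prop:closed}
For $g\ge2$, we have $h^*_c(\sR(\cM_g))\le c^gg!$.
\end{proposition}

\begin{proof}
For a smooth curve $C$, let $B_N(C)$ be the compact space of probability measures on $C$ with support of size at most $N$, in the weak topology. These spaces form a bundle $\mathscr B_N\to\cM_g(\CC)$ with an involution. Put $T=\sR(\cM_g)$ and $T_N=\sR(\mathscr B_N)$. The space $T$ has dimension $3g-3$, and $p_N\colon T_N\to T$ is proper.

\medskip\noindent\textbf{Step 1:} \emph{For large $N$, the map $\mathrm H^*_c(T)\to\mathrm H^*_c(T_N)$ is injective.}

Let $A=\Aut(C)$, and let $\tilde A$ be the group of holomorphic and antiholomorphic automorphisms of $C$. It has order at most $168g$. The fibres of $p_N$ have the form $B_N(C)^\tau/Z_A(\tau)$ or $(B_N(C)/A)^G$. If $\nu$ is the uniform measure on an $\tilde A$-orbit, then $(\mu,t)\mapsto(1-t)\mu+t\nu$ contracts $B_N(C)$ equivariantly inside $B_{N+168g}(C)$. Hence each fibre of $p_N$ is null-homotopic in the corresponding fibre of $p_{N+168g}$.

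For $N\ge168g$, let $K_N$ be the cone of $\ZZ/2\to Rp_{N*}\ZZ/2$. Its stalks compute the reduced cohomology of the fibres, so $K_{N+168g}\to K_N$ is zero on cohomology sheaves. By the hypercohomology spectral sequence, a composite of $3g$ such maps is zero on $\mathrm H^i_c(T,-)$ for $i<3g$. So for large $N$ the connecting maps $\mathrm H^{i-1}_c(T,K_N)\to\mathrm H^i_c(T)$ vanish, as claimed.

\medskip\noindent\textbf{Step 2:} \emph{For every $N$, we have $\sum_{i\le3g-3}h^i_c(T_N)\le c^gg!$.}

Apply Strebel's theorem with the atoms of the measure as marked points and their masses as perimeters. This partitions $\mathscr B_N$ into finitely many pieces $[\Delta/A]$. Here $\Delta$ is the open simplex on the edges of a ribbon graph of genus $g$, and $A\subset\tilde A$ are its symmetry groups. Only the graphs with $\tilde A\neq A$ contribute.

Suppose that $\tilde A$ has $t$ orbits of edges. Logarithmic coordinates identify $\Delta$ with a real representation of $\tilde A$ that has a trivial summand $\RR^{t-1}$. So $\sR([\Delta/A])$ has $\RR^{t-1}$ as a factor, and its $\mathrm H^i_c$ vanishes for $i<t-1$. We may therefore assume $t\le3g$. Then $\dim\Delta\le504g^2$ and $\#A\le84g$, so Lemma \ref{lem:local} bounds the contribution of the piece by $\exp(c\log^2g)$.

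There are at most $\exp(c\log^3g)$ groups of order at most $168g$ \cite{Pyb}. By Lemma \ref{lem:covers} with $z\ge2$ and $E=3g$, at most $c^gg!$ pieces contribute.
\end{proof}

\subsection{The upper bounds.}

\begin{proof}[Proof of items 1 and 2 of Theorem \ref{thm:curves}]
Let $\widehat{\mathscr M}$ be the real oriented blow-up of $\cMb_{g,n}(\CC)$ along the local branches of the boundary. It is a compact orbifold with corners and with an involution. Its interior is $\cM_{g,n}(\CC)$, and its fibre over a curve with $\delta$ nodes is $(S^1)^\delta$. The flow of an invariant inward vector field shows that $\sR(\cM_{g,n})\to\sR(\widehat{\mathscr M})$ is a homotopy equivalence.

The spaces $\sR(\widehat{\mathscr M})$ and $\sR(\cMb_{g,n})$ are compact, so we may bound $h^*_c$ cell by cell. Over $[\Delta_R/A_R]$, either orbispace has the form $[Y/A_R]$, with $Y=\Delta_R$ or $Y\cong\Delta_R\times(S^1)^\delta$. In both cases $\dim Y\le3s$ and $h^*_c(Y)\le2^{3s}$. The group $A_R$ acts faithfully on at most $6s$ half-edges, so its Sylow $2$-subgroups have order at most $2^{6s}$. By Lemma \ref{lem:local}, each cell contributes at most $c^s$. Proposition \ref{prop:count}, together with Proposition \ref{prop:closed} when $n=0$, now gives
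\[
h^*(\sR(\cM_{g,n})),\ h^*(\sR(\cMb_{g,n}))\le c^sg!\,n!.
\]
This proves item 2, and item 1 for $n\le n_0:=2g+3$.

For $n\ge n_0$, the stack $\cM_{g,n}$ is a smooth variety, so its real locus has $h^*=h^*_c$. The manifold $M_{g,n_0}(\RR)$ is partitioned into at most $c^gg!\,n_0!$ open cells. Over each of them, $M_{g,n}(\RR)$ is a trivial bundle. By Harnack's inequality, the fibre is the space of ordered configurations of $n-n_0$ points on $n_0$ intervals and at most $g$ circles.

The exponential generating series of $h^*$ for configurations on an interval is $(1-x)^{-1}$. For a circle it is $1-2\log(1-x)$, which is coefficientwise at most $2(1-x)^{-1}$. So the fibre has $h^*_c\le2^g(n+g-1)!/(n_0+g-1)!$. Multiplying by the number of cells gives item 1.
\end{proof}

\section{Smith--Thom for moduli of curves}\label{sec:STcurves}

\subsection{Euler characteristics of the complex moduli spaces.}
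The formula of Harer and Zagier \cite{HZ} reads
\begin{equation}\label{eq:HZ}
\chi_{q,m}:=\chi(\cM_{q,m}(\CC))=(-1)^{q+m+1}\,\frac{2(2q-1)\zeta(2q)}{(2\pi)^{2q}}\,(2q-3+m)!.
\end{equation}
We need to know that neither automorphisms nor the boundary cancel this number. Exact formulas for the topological Euler characteristics are given in \cite{HZ,BH}. We derive the required estimates directly; for $n\le1$, the first one goes back to \cite{HZ}.

\begin{lemma}\label{lem:open}
For $g\ge2$, we have $\va{\ct(M_{g,n}(\CC))-\chi_{g,n}}\le c^g(g+n)!$.
\end{lemma}

\begin{proof}
By \eqref{eq:inertia}, the difference is the orbifold Euler characteristic of the stack of smooth pointed curves with an automorphism $\phi\ne1$. This stack is empty for $n>2g+2$. For $1\le n\le2g+2$, it is a union of cells $[\Delta_R^\phi/Z_{A_R}(\phi)]$ with $\va\chi\le1$, and Proposition \ref{prop:count} applies.

Let $n=0$. Fix the order $z\le84g$ of $\phi$, the genus $q$ of the quotient and the number $r$ of branch points. Then $2q+r/2\le2+2g/z$. The corresponding locus covers $[\cM_{q,r}/\mathfrak S_r]$ with degree at most $z^{2q+r}\le c^g$. Moreover $\va{\chi_{q,r}}/r!\le c^g(2q)!$, and $2q\le g+2$. Now sum over $z$, $q$ and $r$.
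\end{proof}

\begin{proposition}\label{prop:stable}
As $g\to\infty$, we have $\ct(\Mb_g(\CC))/\chi_{g,0}\to e^{-2\pi^2}$.
\end{proposition}

\begin{proof}
Let $\epsilon_{q,m}$ be the orbifold Euler characteristic of the stack of stable $m$-pointed curves of genus $q$ with a moving automorphism $\phi$, meaning one that is not the identity on any component.

\medskip\noindent\textbf{Step 1:} \emph{For $m\ge1$ and $s=2q-2+m$, we have $\va{\chi_{q,m}}+\va{\epsilon_{q,m}}\le c\,s!\,(2\pi)^{m-s}$.}

For $\chi_{q,m}$ this follows from \eqref{eq:HZ}. Proposition \ref{prop:count} gives $\va{\epsilon_{q,m}}\le c^s(q+m)!$. We claim that the stack is empty unless $m\le2q+2$. This implies $q+m\le3s/4+2$, which suffices.

Suppose that $\phi$ preserves $a$ components, and fixes $b$ nodes without exchanging their branches. It has at most $2q_v+2$ fixed points on the normalization of a preserved component, so $m+2b\le2a+2\sum_v q_v$. The Lefschetz formula on the dual graph gives $a-b\le\ct(\Gamma^\phi)\le1+b_1(\Gamma)$. The claim follows.

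\medskip\noindent\textbf{Step 2:} \emph{The main term.}

Given a stable curve with an automorphism $\phi$, cut it at every node that lies on a component where $\phi$ is the identity. The pieces are smooth pointed curves with the identity, and stable pointed curves with a moving automorphism. By \eqref{eq:inertia},
\[
\ct(\Mb_g(\CC))=\sum_\Gamma\frac1{\#\Aut\Gamma}\prod_vw_v.
\]
The sum is over stable graphs of genus $g$ with white and black vertices, in which every edge has a white end. The weight $w_v$ is $\chi_{q_v,m_v}$ for white $v$ and $\epsilon_{q_v,m_v}$ for black $v$.

A single black vertex contributes at most $c^gg!$ in absolute value, by Proposition \ref{prop:count} and Lemma \ref{lem:open}. This is $o(\chi_{g,0})$. The graphs with a single white vertex and $k$ loops contribute $\chi_{g,0}$ times
\[
\sum_{k=0}^g\frac{(2g-2k-1)\zeta(2g-2k)}{(2g-1)\zeta(2g)}\,\frac{(-2\pi^2)^k}{k!},
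\]
and this sum tends to $e^{-2\pi^2}$ by dominated convergence.

\medskip\noindent\textbf{Step 3:} \emph{The graphs with several vertices contribute $o(\chi_{g,0})$.}

Put $S=2g-2$, so that $\va{\chi_{g,0}}\ge S!\,(2\pi)^{-S-2}$. Let $x$ be a standard Gaussian variable, and put $e_m(y)=\sum_{i\le m}y^i/i!$. There are at most $\mathbb E\va x^m$ pairings of $m$ half-edges. Consider graphs with $r+1$ vertices. Let $s_0=S-j$ be the largest of the numbers $2q_v-2+m_v$, and $s_1,\dots,s_r$ the others. By Step 1, their total contribution is at most $c\va{\chi_{g,0}}$ times
\begin{equation}\label{eq:wick}
\sum_{j\ge1}\sum_{r\ge1}\frac{c^r}{r!}\sum_{\substack{s_1+\dots+s_r=j\\1\le s_i\le s_0}}\frac{s_0!\cdots s_r!}{S!}\;\mathbb E\prod_{i=0}^re_{s_i+2}(2\pi\va x).
\end{equation}
For $\lambda\ge1$ and $y\ge0$ we have $e_m(y)\le\lambda^me^{y/\lambda}$. Use this with $\lambda_0=1$, and with $\lambda_i=(j/s_i)^{1/2}$ for $i\ge1$. By Cauchy--Schwarz, $\sum_i1/\lambda_i\le1+\sqrt r$. Since $\mathbb Ee^{a\va x}\le2e^{a^2/2}$, the expectation in \eqref{eq:wick} is at most $c^r\prod_{i\ge1}(j/s_i)^{s_i/2+1}$. Stirling's formula gives
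\[
\frac{s_0!\cdots s_r!}{S!}\le c^r(j/S)^j\prod_{i\ge1}\sqrt{s_i}\,(s_i/j)^{s_i}.
\]
As $s_i\le\min(j,S/2)$ for $i\ge1$, we have $(j/S)^j\prod_{i\ge1}(s_i/j)^{s_i/4}\le\min(j/S,1/2)^{j/4}$. The factors that remain are $c^r\prod_{i\ge1}\sqrt{s_i}\,(s_i/j)^{s_i/4-1}$.

The sum $\sum_{4\le s\le j}(s/j)^{s/4-1}$ is bounded independently of $j$: its terms decay geometrically in $s$ for $s\le j/2$, and in $j-s$ for $s>j/2$. Hence $\sum_{s\le j}\sqrt s\,(s/j)^{s/4-1}\le cj^{3/4}$, and \eqref{eq:wick} is at most
\[
\sum_{j\ge1}\min(j/S,1/2)^{j/4}\exp(cj^{3/4}).
\]
This tends to $0$ as $S\to\infty$, again by dominated convergence.
\end{proof}

\subsection{Stacks with a faithful line bundle.}
The next result handles pointed smooth curves of every genus.

\begin{proposition}\label{prop:cyclic}
Conjecture \ref{conj} holds for $\cX$ if there is a line bundle on $\cX$ on whose fibres all automorphism groups act faithfully.
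\end{proposition}

\begin{proof}
The automorphism group of $x\in M(\CC)$ is canonically $\mu_{k(x)}$. Let $Z_j\subset M(\CC)$ be the closed $G$-stable locus where $2^j$ divides $k(x)$. The eigenvalue on the line bundle is a locally constant function on $\va{\cI_\cX(\CC)}$. The locus where it equals a given primitive $2^j$-th root of unity is homeomorphic to $Z_j$. Therefore
\[
h^*(\va{\cI_\cX(\CC)})\ge h^*(Z_0)+h^*(Z_1)+2\sum_{j\ge2}h^*(Z_j).
\]

At $x\in M(\RR)$, the group $\tilde A$ of a chart centred at $x$ acts faithfully on the fibre of the line bundle, antilinearly outside $A=\mu_{k(x)}$. So it is dihedral. By \eqref{eq:twists}, the fibre of $f\colon\va{\cX(\RR)}\to M(\RR)$ over $x$ has one point if $k(x)$ is odd, and two if $k(x)$ is even. As $f$ is closed \cite[Theorem 1.4]{AdGFb}, the sheaf $f_*\ZZ/2$ computes the cohomology of $\va{\cX(\RR)}$. The quotient $\mathcal Q=(f_*\ZZ/2)/(\ZZ/2)$ has stalk $\ZZ/2$ on $Z_1^G$ and vanishes elsewhere.

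For $j\ge1$, the sheaf $\mathcal Q$ is constant on $Z_j^G\setminus Z_{j+1}^G$. Indeed, a point of this set near $x$ has a dihedral stabilizer of odd index in $\tilde A$, whose two classes of reflections stay distinct in $\tilde A$. So the indicator function of one piece of \eqref{eq:twists} is a local generator. It follows that
\[
h^*(\va{\cX(\RR)})\le h^*(Z_0^G)+\sum_{j\ge1}h^*(Z_j^G,Z_{j+1}^G)\le h^*(Z_0^G)+h^*(Z_1^G)+2\sum_{j\ge2}h^*(Z_j^G).
\]
Now apply \eqref{eq:floyd} to each $Z_j$.
\end{proof}

\subsection{Conclusion for curves.}

\begin{proof}[Proof of items 1 and 2 of Theorem \ref{thm:ST}, and of item 1 of Theorem \ref{thm:max}]
For $n\ge1$, Proposition \ref{prop:cyclic} applies to $\cM_{g,n}$ and the cotangent line at the first marked point. For any $n$, \eqref{eq:HZ} and Lemma \ref{lem:open} give
\[
\va{\ct(M_{g,n}(\CC))}\ge\big((2\pi)^{-2g}(g-3)!-c^g\big)(g+n)!.
\]
For $g$ large, independently of $n$, this exceeds the bound in item 1 of Theorem \ref{thm:curves}. By \eqref{eq:lower}, the assertions on $\cM_{g,n}$ and $M_{g,n}$ follow.

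The rational cohomology of $\Mb_g$ injects into that of $\Mb_{g,n}$, since the forgetful map is a surjection of projective orbifolds. So Proposition \ref{prop:stable} gives $h^*(\Mb_{g,n}(\CC))\ge c^{-g}(g!)^2$. For $g$ large and $n\le g/2$, this exceeds the bound in item 2 of Theorem \ref{thm:curves}. This proves the assertion on $\cMb_{g,n}$, and shows that $\Mb_g$ and $\Mb_{g,1}$ are not maximal. Finally, attaching a fixed real pointed rational curve makes $\Mb_{g,1}$ a retract of $\Mb_{g,n}$ for all $n\ge2$. Hence $\Mb_{g,n}$ is not maximal either.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{thm:curves}]
We may assume $g$ large. Write $g=2q+k-1$ with $k\in\{1,2\}$. The real curves with $k$ ovals that separate the complex curve form a component of $\va{\cM_g(\RR)}$. It is the quotient of a contractible Teichm\"uller space by the full mapping class group of an orientable surface of genus $q$ with $k$ boundary circles \cite{SS89,dGF}. Its rational cohomology is therefore $\mathrm H^*(M_{q,k}(\CC),\QQ)^{\mathfrak S_k\times G}$.

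The rational cohomology of $M_q$ injects into that of $M_{q,2}$, hence also into that of $M_{q,1}$. To see this, let $p\colon\mathcal C^2\to\cM_q$ be the square of the universal curve, with diagonal $\delta$. A class $x$ that vanishes on $\cM_{q,2}$ satisfies $p^*x=\delta_*y$ for some $y$. Pushing forward to $\mathcal C$ gives $y=0$, so $x=0$.

It follows that $h^*(\va{\cM_g(\RR)})$ is at least
\[
\dim\mathrm H^*(M_q(\CC),\QQ)^G\ge\tfrac12\big|\ct(M_q(\CC))+\ct(M_q(\RR))\big|.
\]
By Lemma \ref{lem:open} and item 1, this is at least $\frac12\va{\chi_{q,0}}-c^qq!\ge c^{-g}g!$.
\end{proof}

\section{Topology of real moduli spaces of abelian varieties}\label{sec:abelian}

We now prove Theorem \ref{thm:abelian}. Let $V$ be the space of real symmetric $g\times g$ matrices, of dimension $D=g(g+1)/2$, with inner product $\langle X,Q\rangle=\operatorname{tr}XQ$. Let $P\subset V$ be the cone of positive definite matrices, and write $Q[v]=\langle vv^t,Q\rangle$. Let $\Gamma\subset\GL_g(\ZZ)$ be the principal congruence subgroup of level $4$. It is torsion-free.

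By \cite[Section 9]{GH81} and \cite{dGF}, the space $\va{\cA_g(\RR)}$ is a disjoint union of at most $2g+1$ quotients $P/\Gamma'$, with $\Gamma\subset\Gamma'\subset\GL_g(\ZZ)$. Since $[\Gamma':\Gamma]\le4^{g^2}$, Lemma \ref{lem:quotient} gives
\begin{equation}\label{eq:level}
h^*(\va{\cA_g(\RR)})\le c^{g^2}h^*(P/\Gamma).
\end{equation}

\subsection{Perturbed Voronoi decompositions.}
A \emph{class} is an element of $(\ZZ/4)^g/\pm1$. Given a real number $\xi_\alpha$ for each class $\alpha$, write $\xi_v$ for the number attached to the class of $v$, and put
\[
\Pi_\xi=\{Q\in V:\ Q[v]\ge\xi_v\text{ for all }v\in\ZZ^g\setminus0\}.
\]
This closed convex set is $\Gamma$-invariant. For $\xi=1$ it is the Ryshkov polyhedron, whose vertices are the perfect forms \cite{Sch}. Call $\xi$ \emph{good} if the $\xi_\alpha$ lie in $[1,2]$ and are linearly independent over $\QQ$. Then $\Pi_\xi\subset P$ by Minkowski's theorem, and $\Pi_\xi$ is locally a polyhedron. Let $\nu(\xi)$ be its number of vertices modulo $\Gamma$. We say that $\pm v$ is \emph{active} at $Q$ if $Q[v]=\xi_v$.

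The role of the level is the following observation.
\begin{equation}\label{eq:one}
\text{\emph{If $Q\ge1$ on $\ZZ^g\setminus0$, each class contains at most one pair $\pm v\neq0$ with $Q[v]\le2$.}}
\end{equation}
Indeed, two such pairs would give a non-zero vector $v\pm w\in4\ZZ^g$ with $Q[v\pm w]\le8<16$.

\begin{lemma}\label{lem:voronoi}
If $\xi$ is good, then $h^*(P/\Gamma)\le2^D\nu(\xi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:one}, the pairs active at a point of $\Pi_\xi$ lie in distinct classes. Their matrices $vv^t$ are linearly independent, as a relation among them would give a rational relation among the $\xi_\alpha$. In particular, exactly $D$ pairs are active at a vertex.

For $X\in P$, the function $\langle X,-\rangle$ is proper on $\Pi_\xi$. It attains its minimum on a compact face, and so at a vertex. Hence $X=\sum_{\pm v\in S}a_vvv^t$ with all $a_v>0$, for a subset $S$ of the pairs active at that vertex. By linear independence, $S$ is exactly the set of pairs active on the whole face. So $S$ depends only on $X$.

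Thus $P$ is the disjoint union of the open simplicial cones $\sum_{\pm v\in S}\RR_{>0}vv^t$, where $S$ runs over the sets of pairs that span $\RR^g$ and are active at a common vertex. This decomposition is $\Gamma$-invariant, and the boundary of a cone in $P$ is a union of cones. It is locally finite, because the minimizers stay in a compact set when $X$ does. The stabilizer of a cone permutes a finite spanning set, so it is finite and hence trivial. Therefore the manifold $P/\Gamma$ is partitioned into at most $2^D\nu(\xi)$ open cells, with closed skeleta. This bounds $h^*_c(P/\Gamma)$, which equals $h^*(P/\Gamma)$ by Poincar\'e duality.
\end{proof}

\subsection{The expected number of vertices.}
As in \cite{vW}, the count will come down to a volume. The computation is of Kac--Rice type. Perturbing a polyhedron at random is an idea familiar from the smoothed analysis of linear programming \cite{ST}.

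\begin{proposition}\label{prop:random}
There is a good $\xi$ with $\nu(\xi)\le c^{g^2}g^{3g^2/4}$.
\end{proposition}

\begin{proof}
Put $\psi(x)=4^{-g}(e^{3g(2-x)}-1)$ for $x\le2$, and $\psi(x)=0$ for $x\ge2$. Choose the $\xi_\alpha$ independently, with $\operatorname{Prob}(\xi_\alpha\le x)=e^{-\psi(x)}$. Their density $\rho$ vanishes for $x>2$, and
\[
\rho(x)=3g\,(\psi(x)+4^{-g})\,e^{-\psi(x)}\qquad\text{for }x<2.
\]
There are at most $4^g$ classes, and $\psi(1)\ge4^g$. So $\xi$ is good with probability at least $1-4^ge^{-4^g}>1/2$.

Let $\mathfrak F$ be a measurable set of representatives for the $\Gamma$-orbits of forms with $Q\ge1$ on $\ZZ^g\setminus0$ and $\det Q\le2^g$. If $\xi$ is good, the vectors active at a vertex span $\RR^g$. By Hadamard's inequality, every vertex is then equivalent to one in $\mathfrak F$. For $Q\in\mathfrak F$, put
\[
\psi_\alpha(Q)=\psi\big(\min\{Q[v]:v\ne0\text{ of class }\alpha\}\big),\qquad\Psi(Q)=\sum_\alpha\psi_\alpha(Q).
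\]

Let $S=\{\pm v_1,\dots,\pm v_D\}$ be a set of pairs in distinct classes such that the $v_iv_i^t$ form a basis of $V$. The solution $Q_S$ of the equations $Q[v_i]=\xi_{v_i}$ is a random point of $V$ with density $J_S\prod_i\rho(Q[v_i])$, where $J_S$ is the volume of the parallelepiped spanned by the $v_iv_i^t$. Suppose that this density is non-zero at $Q\in\mathfrak F$, so that all $Q[v_i]\le2$. We make three observations.
\begin{itemize}
\item By \eqref{eq:one}, $v_i$ minimizes $Q$ on its class. Given $Q$, the set $S$ is thus determined by its set of classes $I$.
\item Given that $Q_S=Q$, the probability that $Q\in\Pi_\xi$ is at most $\prod_{\alpha\notin I}e^{-\psi_\alpha(Q)}$.
\item The map $X\mapsto Q^{1/2}XQ^{1/2}$ has determinant $(\det Q)^{(g+1)/2}$, and sends $v_iv_i^t$ to a vector of length $Q[v_i]$. So $J_S\le2^D(\det Q)^{-(g+1)/2}$.
\end{itemize}
Summing over $S$, we obtain
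\[
\mathbb E\big[\nu(\xi)\,1_{\xi\text{ good}}\big]\le(6g)^D\int_{\mathfrak F}e^{-\Psi(Q)}\sum_{\#I=D}\ \prod_{\alpha\in I}\big(\psi_\alpha(Q)+4^{-g}\big)\,\frac{dQ}{(\det Q)^{(g+1)/2}}.
\]
The sum over $I$ is at most $(\Psi+1)^D/D!\le e^{\Psi+1}$. The expectation is therefore at most
\[
e\,(6g)^D\int_{\mathfrak F}(\det Q)^{-(g+1)/2}\,dQ.
\]

On $\mathfrak F$ we have $g^{-g}\le\det Q\le2^g$, by Minkowski's theorem. By Minkowski's volume formula \cite{Min}, the part of $P/\Gamma$ where $\det Q\le y$ has Euclidean volume $\omega_gy^{(g+1)/2}$, with
\[
\omega_g\le c^{g^2}\prod_{i=2}^g\pi^{-i/2}\,(i/2-1)!\,\zeta(i)\le c^{g^2}g^{g^2/4}.
\]
So the last integral is at most $\omega_gD\log(2g)$. As $(6g)^D\le c^{g^2}g^{g^2/2}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Combine \eqref{eq:level}, Lemma \ref{lem:voronoi} and Proposition \ref{prop:random}.
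\end{proof}

\section{Smith--Thom for moduli of abelian varieties}\label{sec:STabelian}

\subsection{The Euler characteristic of $A_g$.}
Harder \cite{Har} proved that
\[
\mu_g:=\va{\chi(\Sp_{2g}(\ZZ))}=\prod_{j=1}^g\va{\zeta(1-2j)}.
\]
For $1\le j\le g$, the functional equation gives
\begin{equation}\label{eq:zeta}
\va{\zeta(1-2j)}=g^{2j-1}e^{O(g)},\qquad\text{and so}\qquad\mu_g=g^{g^2}e^{O(g^2)}.
\end{equation}
The number $\ct(A_g(\CC))$ was computed for small $g$ by Ta\"ibi \cite[Appendix]{HT}. To estimate it for large $g$ we bound the mass of lattices with an automorphism, in the manner of Bannai's work on definite lattices \cite{Ban}. The \emph{mass} of a set of isomorphism classes is the sum of the numbers $\va{\chi(\Aut)}$.

We use the mass formula for unitary groups in the following form; see \cite[Theorem 9.9]{Gro} and \cite{Har} for the global formula, and \cite[Sections 2--4]{GHY} for the local factors. Let $K$ be a CM field with maximal real subfield $F$ and quadratic character $\eta$. Consider a Hermitian space over $K$ with form $H$, dimension $a$ and signatures $(p_v,a-p_v)$. Call an $\mathcal O_K$-lattice \emph{maximal} if it is maximal among those on which $H(x,x)\in\mathcal O_F$. The maximal lattices form one genus, of mass
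\begin{equation}\label{eq:mass}
2\prod_{v\mid\infty}2^{-a}\binom a{p_v}\cdot\prod_{j=1}^a\va{L_F(1-j,\eta^j)}\cdot\prod_{v\nmid\infty}\lambda_v.
\end{equation}
Here $0<\lambda_v\le(\mathrm Nv)^a$, and $\lambda_v=1$ if $v$ is unramified in $K$ and the lattices are self-dual at $v$.

\begin{proposition}\label{prop:Ag}
As $g\to\infty$, we have $\va{\ct(A_g(\CC))}/\mu_g\to2$.
\end{proposition}

\begin{proof}
By \eqref{eq:inertia}, $\ct(A_g(\CC))=\sum\chi(\Aut(L,\gamma))$. The sum is over unimodular symplectic lattices $L$ of rank $2g$ with an isometry $\gamma$ of finite order. We must show that the pairs with $\gamma\ne\pm1$ have mass $o(\mu_g)$.

Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and let $L_d=\ker\Phi_d(\gamma)$, of rank $2g_d$. Only values $d\le8g^2$ occur. Replacing $\gamma$ by $-\gamma$, we may assume $g_1\ge g_2$. Put $k=g-g_1\ge1$, and write $\mathcal E$ for any factor of the form $\exp(O(gk\log\log g))$. For given $k$, the characteristic polynomial is determined by a monic integral polynomial of degree $2k$ with roots on the unit circle. So there are at most $\mathcal E$ choices for it, and we fix one.

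\medskip\noindent\textbf{Step 1:} \emph{The index of the orthogonal sum $\bigoplus_d L_d$ in $L$ is at most a number $N$ with $\log N=O(k\log\log g)$.}

Let $L_{\le d}$ be the saturation of $\bigoplus_{d'\le d}L_{d'}$. The group $L_{\le d}/(L_d\oplus L_{\le d-1})$ is a quotient of a projective $\ZZ[\zeta_d]$-module of rank $2g_d/\varphi(d)$, and is killed by $\prod_{d'<d}\Phi_{d'}(\zeta_d)$. The absolute norm of $\Phi_{d'}(\zeta_d)$ is $p^{\varphi(d')}$ if $d/d'$ is a power of a prime $p$, and $1$ otherwise \cite{Apo}. So the group has order at most $\prod_{p\mid d}p^{2g_d/(p-1)}$. Multiply over $d\ge2$, and use that $\sum_{p\mid d}\log p/(p-1)=O(\log\log g)$.

\medskip\noindent\textbf{Step 2:} \emph{Reduction to maximal lattices.}

By Step 1, $\prod_d[L_d^\vee:L_d]\le N^2$. For $d\le2$, choose a unimodular symplectic lattice $\Lambda_d\supset L_d$.

For $d\ge3$, let $K=\QQ(\zeta_d)$. Its different has a totally imaginary generator $\delta$. The symplectic form on $L_d$ is $\operatorname{Tr}_{K/\QQ}(H/\delta)$ for a Hermitian form $H$, and the two forms define the same dual lattices. Choose a maximal lattice $\Lambda_d\supset L_d$. The different of $K/F$ is generated by $\zeta_d-\zeta_d^{-1}$, so polarization gives $(\zeta_d-\zeta_d^{-1})\Lambda_d\subset L_d^\vee$.

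Thus $\bigoplus L_d$ has index at most $4^kN^2$ in $\Lambda=\bigoplus\Lambda_d$. A lattice of rank $2g$ has at most $m^{2g}$ sublattices, and at most $m^{2g}$ overlattices, of index $m$. So at most $\mathcal E$ lattices $L\subset\Lambda\otimes\QQ$ arise from a given $(\Lambda,\gamma)$. Passing to the common stabilizer of $L$ and $\Lambda$ shows that $\va{\chi(\Aut(L,\gamma))}$ is at most $\va{\chi(\Aut(\Lambda,\gamma))}$ times the length of the orbit of $L$ under $\Aut(\Lambda,\gamma)$. Hence the mass of the pairs $(L,\gamma)$ is at most $\mathcal E\prod_dm_d$, where $m_d$ is the mass of the lattices $\Lambda_d$ that can occur.

\medskip\noindent\textbf{Step 3:} \emph{Estimate of the masses.}

We have $m_1=\mu_{g_1}$ and $m_2=\mu_{g_2}$. Let $d\ge3$, $f=\varphi(d)/2$ and $a=g_d/f$. Consider the finite places of $F$ that ramify in $K$ or where $L_d$ is not self-dual. The product of their norms is at most $B=dN^2$. At all other finite places, $\lambda_v=1$ and the determinant of $H$ is a local norm.

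A Hermitian space is determined by its signatures and by the set of finite places where its determinant is not a norm. There are at most $\zeta_F(2)B^2\le2^fB^2$ ideals of norm at most $B$. So at most $(2a+2)^fB^2$ spaces occur.

The value $L_F(1-j,\eta^j)$ is a product of $f$ values of Dirichlet $L$-functions of conductor dividing $d$. Their expression by Bernoulli polynomials bounds each of them by $(dj)^j$. By \eqref{eq:mass}, and since $ad\le cg\log g$,
\[
m_d\le2(2a+2)^fB^{a+2}(ad)^{fa(a+1)/2}\le g^{g_d^2/2}\exp\big(O(g\,g_d\log\log g)\big).
\]
Put $u=\sum_{d\ge3}g_d=k-g_2$. By \eqref{eq:zeta},
\[
\mu_g^{-1}\prod_dm_d\le\mathcal E\,g^{g_1^2+g_2^2+u^2/2-g^2}\le\mathcal E\,g^{-2g_1k-u^2/2}\le\mathcal E\,g^{-gk/8}.
\]
The last inequality holds because $g_1\ge g/4$ or $u\ge g/2$. Finally, $\sum_{k\ge1}\mathcal E\,g^{-gk/8}\to0$.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{thm:ST}]
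By \eqref{eq:lower}, \eqref{eq:zeta} and Proposition \ref{prop:Ag}, we have $h^*(\va{\cI_{\cA_g}(\CC)})\ge c^{-g^2}g^{g^2}$. For large $g$ this exceeds the bound of Theorem \ref{thm:abelian}.
\end{proof}

\subsection{The coarse space is not maximal.}
Theorem \ref{thm:abelian} does not bound $A_g(\RR)$, which also contains abelian varieties that are isomorphic to their conjugate but have no real model. We show instead that $G$ acts non-trivially on $\mathrm H^2(A_g(\CC))$, by finding a suitable non-real singular point. It comes from a Hermitian version of the classical construction of lattices from codes (Construction A in \cite{CS}).

\begin{lemma}\label{lem:code}
For large $g$, there is a subspace $W\subset\FF_5^g$ with $\dim W<g/2$ such that:
\begin{enumerate}
\item every non-zero vector of $W$ or of $W^\perp$ has more than $25$ non-zero coordinates;
\item the only monomial matrices that preserve $W$ are the scalars.
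\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\lceil g^{1/3}\rceil$. Choose $p_1,\dots,p_g\in\mathbb P^{\kappa-1}(\FF_5)$ uniformly and independently. Let $W$ be the row space of a matrix whose columns represent them. With probability tending to $1$, any $25$ of the points are linearly independent, and no hyperplane contains $g-25$ of them. This gives item 1.

Since the points are then distinct, a non-scalar monomial matrix preserving $W$ yields an element $T\ne1$ of $\mathrm{PGL}_\kappa(\FF_5)$ that permutes them. Fix such a $T$; it fixes at most a quarter of the projective space. If it permutes the $p_i$, then either at least $2g/3$ of them are fixed, or at least $g/6$ indices $i$ satisfy $p_i=T^{\pm1}p_j$ for some $j<i$. The probability of this is at most
\[
2^g4^{-2g/3}+2^g(2g\cdot5^{1-\kappa})^{g/6}\le2^{1-g/3}.
\]
There are fewer than $5^{\kappa^2}$ elements $T$, so item 2 also holds with probability tending to $1$.
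\end{proof}

\begin{lemma}\label{lem:point}
For large $g$, there is a point $x\in A_g(\CC)$ with $x\ne\bar x$ at which $A_g(\CC)$ is locally isomorphic to $\CC^D/\pm1$.
\end{lemma}

\begin{proof}
Take $W$ as in Lemma \ref{lem:code}, and identify $\ZZ[i]/(2+i)$ with $\FF_5$. Put
\[
\Lambda=\{v\in\ZZ[i]^g:\ v\bmod(2+i)\in W,\ \ \bar v\bmod(2+i)\in W^\perp\}.
\]
This is a $\ZZ[i]$-lattice of index $5^g$. The form $H(v,w)=\frac15\sum v_j\bar w_j$ is integral on it, and therefore unimodular. So $H$ is a principal polarization on $\CC^g/\Lambda$. Let $x$ be the corresponding point.

By item 1 of Lemma \ref{lem:code}, the shortest vectors of $\Lambda$ are the $5i^ke_j$. A unitary automorphism of $\Lambda$ is thus a monomial matrix with entries in $\mu_4\cong\FF_5^\times$, whose reduction preserves $W$. By item 2 it is scalar, so $\Aut(x)=\mu_4$. The generator acts by $-1$ on the deformation space $\operatorname{Sym}^2\CC^g$.

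If $x=\bar x$, then $\Lambda$ has an antiunitary automorphism. It has the form $v\mapsto T\bar v$ with $T$ monomial. Then $T$ maps $W^\perp$ into $W$, which is impossible as $\dim W<g/2$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{thm:max}]
Let $Y$ be a normal real variety that contains $A_g$ as a dense open subset. Let $Z=\{x,\bar x\}$, with $x$ as in Lemma \ref{lem:point}. The preimage of $A_g(\CC)\setminus Z$ in the Siegel space is simply connected. By \cite{Arm}, the fundamental group of $A_g(\CC)\setminus Z$ is a quotient of $\Sp_{2g}(\ZZ)$, which is perfect for $g\ge3$. As $Y$ is normal, this group surjects onto the fundamental group of $Y(\CC)\setminus Z$. Hence $\mathrm H^1(Y(\CC)\setminus Z)=0$, and the $G$-equivariant map
\[
\mathrm H^2_Z(Y(\CC))=\mathrm H^1(\RR\mathbb P^{2D-1})\oplus\mathrm H^1(\RR\mathbb P^{2D-1})\longrightarrow\mathrm H^2(Y(\CC))
\]
is injective. Complex conjugation exchanges the two summands. So $G$ acts non-trivially on $\mathrm H^2(Y(\CC))$, and $Y$ is not maximal.
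\end{proof}

\end{document}
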